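\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem{fact}[definition]{Fact}
\newtheorem{claim}[definition]{Claim}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\Pow}{\mathcal P}

\title[Chain conditions without saturation]{Higher Dimensional Chain Conditions without Saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Todorcevic and Zhang obtained higher dimensional $\Delta$-system lemmas and chain conditions for the Fubini powers of a saturated normal ideal. We remove the saturation hypothesis. For any normal ideal, their weak $\Delta$-system lemma in dimension one implies an exact $\Delta$-system lemma in all dimensions, and for finite sets it always holds. Consequently, measure algebras and finite support iterations of $\sigma$-centered posets satisfy the higher dimensional chain conditions for every normal ideal. We also prove the higher dimensional Knaster property, for every normal ideal, for a class that contains all $\sigma$-$w$-finite-c.c.\ posets and all Maharam algebras. The $\sigma$-finite chain condition is not enough, even in dimension two. Relative to a measurable cardinal, we answer both questions of Todorcevic and Zhang in the negative.
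\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A family of sets is a \emph{$\Delta$-system} if all pairs of distinct members have the same intersection. Finding large $\Delta$-systems is the usual route to chain conditions for products and iterations. When the sets are indexed by $n$-tuples of ordinals, one wants the intersection of two sets to be controlled by the intersection of their indices. Results of this kind go back to Todorcevic \cite{reals} for $n=2$ and to Shelah \cite{Sh} in general; see \cite{BLH,LH} for recent forms and applications. They shrink the index set to one of the form $[H]^n$. Rubin and Shelah \cite{RS} proved $\Delta$-system theorems in which one passes instead to a large subtree of a tree of finite sequences.

Todorcevic and Zhang \cite{TZ} measure largeness by the Fubini powers of a normal ideal $J$ on $\kappa$. Their three main theorems assume that $J$ is $\gamma$-saturated for some $\gamma<\kappa$. This hypothesis has the strength of a measurable cardinal, and it is used to control generic ultrapowers. We find the exact hypothesis for the first theorem and show that the other two hold for all normal ideals. We also settle the two questions at the end of \cite{TZ}.

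Throughout, $\kappa$ is a regular uncountable cardinal and $J$ is a \emph{normal ideal} on $\kappa$: it is proper, contains the bounded sets and is closed under diagonal unions. We identify $a\in[\kappa]^n$ with its increasing enumeration $\langle a_i:i<n\rangle$ and put $a\res I=\{a_i:i\in I\}$ for $I\subset n$. For $X\subset[\kappa]^n$, let $X\res i=\{a\res i:a\in X\}$ and $(X)_u=\{t:u\cat t\in X\}$. The ideals $J^n$ on $[\kappa]^n$ are given by $J^0=\{\emptyset\}$ and
\[
X\in J^{n+1}\iff\{\alpha:(X)_\alpha\notin J^n\}\in J.
\]
The words \emph{null}, \emph{positive} and \emph{almost all} refer to these ideals. Two $n$-tuples are \emph{aligned} if $a_i=b_j$ implies $i=j$.

\begin{definition}[\cite{TZ}]\
\begin{enumerate}
\item The \emph{$\nu$-$J^n$-weak-$\Delta$-system lemma} says that for every positive $X\subset[\kappa]^n$ and all $E_a\in[\kappa]^{<\nu}$ $(a\in X)$, there are a positive $Y\subset X$ and $W:[\kappa]^{<n}\to[\kappa]^{<\nu}$ with $E_a\cap E_b\subset W(a\cap b)$ for all distinct aligned $a,b\in Y$.
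\item A poset $P$ is \emph{$J^n$-$m$-linked} if for every positive $X\subset[\kappa]^n$ and all $p_a\in P$ $(a\in X)$, there is a positive $Y\subset X$ such that the conditions indexed by at most $m$ pairwise aligned members of $Y$ always have a common lower bound. For $m=2$, $P$ is called \emph{$J^n$-Knaster}.
\end{enumerate}
\end{definition}

By \cite[Theorem 1.9]{TZ}, the weak $\Delta$-system lemma holds in all dimensions if $J$ is $\gamma$-saturated and $\gamma\le\nu<\kappa$. It turns out to depend only on the following one dimensional property.

\begin{definition}
$J$ has the \emph{$\nu$-covering property} if whenever $A\subset\kappa$ is positive and $E_\alpha\in[\alpha]^{<\nu}$ for $\alpha\in A$, there is $W\in[\kappa]^{<\nu}$ such that $\{\alpha\in A:E_\alpha\subset W\}$ is positive.
\end{definition}

\begin{theorem}\label{thm:delta}
Let $J$ be a normal ideal on $\kappa$ and let $\nu<\kappa$ be an infinite cardinal. The following are equivalent.
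\begin{enumerate}
\item $J$ has the $\nu$-covering property.
\item The $\nu$-$J^n$-weak-$\Delta$-system lemma holds for some $n\ge1$.
\item The $\nu$-$J^n$-weak-$\Delta$-system lemma holds for all $n$.
\item For every $n$, every positive $X\subset[\kappa]^n$ and all sets $E_a$ $(a\in X)$ of size $<\nu$, there are a positive $Y\subset X$ and sets $W(c)$ of size $<\nu$ such that $E_a\subset W(a)$ for $a\in Y$ and
\[
W(c)\cap W(d)=W(c\cap d)\quad\text{for all }c,d\in[\kappa]^{\le n}.
\]
\end{enumerate}
These statements hold in each of the following cases:
\begin{enumerate}
\item[(a)] $\nu=\omega$;
\item[(b)] $J$ is $\nu$-saturated;
\item[(c)] almost all $\alpha$ have cofinality $\ge\nu$, and $\mathrm{cf}([\mu]^{<\nu},\subset)<\kappa$ for all $\mu<\kappa$.
\end{enumerate}
\end{theorem}

Case (b) contains the theorem of \cite{TZ} and strengthens its conclusion, since (4) gives exact roots and does not require alignment. Case (c) applies, for example, to countable sets and the nonstationary ideal restricted to $\omega_2\cap\mathrm{cof}(\omega_1)$. Case (a) lets us remove saturation from \cite[Theorem 1.11]{TZ}.

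\begin{theorem}\label{thm:linked}
Let $J$ be any normal ideal and let $n,m\in\omega$. Then every finite support iteration of $\sigma$-$m$-linked posets and every measure algebra is $J^n$-$m$-linked.
\end{theorem}

A poset is \emph{$\sigma$-finite-c.c.}\ \cite{HT} if it is a countable union of sets containing no infinite antichain. It is \emph{$\sigma$-bounded-c.c.}\ if the sets can be chosen so that each has a finite bound on the size of its antichains. It is \emph{$\sigma$-$w$-finite-c.c.}\ \cite{TZ} if it is an increasing union $\bigcup_kP_k$ such that, given compatible $p_i,q_i\in P_k$ for each $i\in\omega$, there are $i<j$ with $p_i$ compatible with $q_j$. By \cite[Theorem 1.12]{TZ}, posets of the last kind are $J^n$-Knaster for saturated $J$. This class omits the non-trivial measure algebras \cite[Proposition 5.10]{TZ}. We work with a larger one.

\begin{definition}\label{def:graded}
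$P$ satisfies the \emph{graded $w$-chain condition} if there are symmetric relations ${\parallel_0}\subset{\parallel_1}\subset\cdots$ on $P$ such that
\begin{enumerate}
\item if $p\parallel_kq$, then $p$ and $q$ are compatible;
\item for every $p$ there is $k$ with $p\parallel_kp$;
\item if $k\in\omega$ and $p_i\parallel_kq_i$ for all $i\in\omega$, then $p_i\parallel_iq_j$ for some $i<j$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:knaster}
A poset with the graded $w$-chain condition is $J^n$-Knaster for every normal ideal $J$ and every $n$. This applies to all $\sigma$-$w$-finite-c.c.\ posets and to all Boolean algebras with a strictly positive exhaustive submeasure, in particular to Maharam algebras.
\end{theorem}

One would like to assume only the $\sigma$-finite chain condition here. Question 6.1 of \cite{TZ} asks whether this suffices when the poset is $\Pow(\kappa)/J$ itself. Question 6.3 asks whether $\Pow(\kappa)/J$ must be $J^n$-$m$-linked if it has the \emph{$\sigma$-finite-$m$-chain condition}, that is, if it is a countable union of sets in which every infinite sequence has $m$ terms with a common lower bound.

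\begin{theorem}\label{thm:counter}\
\begin{enumerate}
\item There is a $\sigma$-finite-c.c.\ poset that is not $J^2$-Knaster for any normal ideal $J$ on the bounding number $\mathfrak b$. There is a $\sigma$-bounded-c.c.\ poset that is not $J^3$-Knaster for any such $J$.
\item If $\kappa$ is measurable, then in some c.c.c.\ extension there is a normal ideal $J$ on $\kappa$ such that $\Pow(\kappa)/J$ has the $\sigma$-finite-$m$-chain condition for all $m$ and is not $J^2$-Knaster.
\end{enumerate}
\end{theorem}

So both questions have negative answers, the second for every $m\ge2$. The measurable cardinal is needed in (2), since an $\omega_1$-saturated normal ideal yields an inner model with one \cite[\S16--17]{Ka}.

The sections are arranged as follows:
\begin{enumerate}
\item Section \ref{sec:delta} proves Theorem \ref{thm:delta};
\item Section \ref{sec:linked} deduces Theorem \ref{thm:linked};
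\item Section \ref{sec:graded} proves Theorem \ref{thm:knaster};
\item Section \ref{sec:counter} proves Theorem \ref{thm:counter};
\item Section \ref{sec:remarks} records what remains open.
\end{enumerate}

We close this section with the basic properties of $J^n$. A nonempty $Y\subset[\kappa]^n$ is a \emph{$J$-tree} if $\{\beta:u\cat\beta\in Y\res(i+1)\}$ is positive for all $i<n$ and $u\in Y\res i$. Its \emph{nodes} are the members of the sets $Y\res i$, $i\le n$. The first three items below follow by induction from the definition of $J^n$. The last is \cite[Lemma 1.13]{TZ}, which assumes only normality.

\begin{fact}\label{fact}\
\begin{enumerate}
\item $J^n$ is $\kappa$-complete, and $[\kappa]^n\setminus[C]^n$ is null for every club $C$.
\item A set is positive iff it contains a $J$-tree.
\item For $i\le n$, a set $X\subset[\kappa]^n$ is null iff $(X)_u$ is null for almost all $u\in[\kappa]^i$.
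\item If $n\ge1$ and $N_d\in J^n$ for $d\in[\kappa]^{<\omega}$, then the set of $w$ that lie in $N_d$ for some finite $d\subset w_0$ is null.
\end{enumerate}
\end{fact}

\section{$J^n$-$\Delta$-system lemma}\label{sec:delta}

\subsection{Preliminary pruning}
We start with a version of Fodor's lemma for trees, close to \cite[Lemma 3.2]{TZ}; compare also \cite{RS}.

\begin{lemma}\label{lem:prune}
Suppose $J$ has the $\nu$-covering property, where $\omega\le\nu<\kappa$. Let $X\subset[\kappa]^n$ be positive and let $E_a\in[\kappa]^{<\nu}$ for $a\in X$. There are a $J$-tree $Y\subset X$, sets $F_u\in[\kappa]^{<\nu}$ for the nodes $u$ of $Y$, and $\delta:\kappa\to\kappa$ such that for all $a\in Y$ and $x\in E_a\setminus F_\emptyset$,
\[
\delta(x)\le x,\qquad\delta(x)\in a,\qquad x\in F_{a\cap(\delta(x)+1)}.
\]
\end{lemma}

\begin{proof}
Assume $X$ is a $J$-tree and put $F_a=E_a$ for $a\in X$. Work downwards through the levels. At a node $u$, use covering to choose $F_u$ and to shrink the successors of $u$ to a positive set on which $F_{u\cat\beta}\cap\beta\subset F_u$. Let $C$ be a club such that $F_u\subset\gamma$ whenever $\gamma\in C$ and $u\subset\gamma$ is a node. Let $Y$ be the intersection of the pruned tree with $[C]^n$, and let $\delta(x)=\sup(C\cap(x+1))$.

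Given $a\in Y$ and $x\in E_a\setminus F_\emptyset$, put $u=a\cap(x+1)$. Deleting the coordinates above $x$ one at a time shows that $x\in F_u$. Hence $u\ne\emptyset$, and no $\gamma\in C$ satisfies $\max u<\gamma\le x$. So $\delta(x)=\max u$.
\end{proof}

Every normal ideal has the $\omega$-covering property: fix the size of $E_\alpha$ on a positive set and press down finitely many times. We get the following for all $J$.

\begin{corollary}\label{cor:press}
Let $X\subset[\kappa]^n$ be positive and $h:X\to\kappa$. Either $h$ is constant on a positive set, or there are $i<n$ and a positive set on which $a_i\le h(a)$ and $a_i$ is a function of $h(a)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:prune} with $\nu=\omega$ and $E_a=\{h(a)\}$. Each $a\in Y$ satisfies one of the finitely many equations $h(a)=x$ $(x\in F_\emptyset)$ and $\delta(h(a))=a_i$ $(i<n)$.
\end{proof}

\subsection{Supports}
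The difficult case in \cite{TZ} is that of tuples sharing their last coordinate. We handle it by choosing, for each point $x$, a single node $w\cat\delta(x)$ whose set $F_{w\cat\delta(x)}$ contains $x$. The sequence $w$ lies below $\delta(x)$, so it can be pressed down and passed to the induction hypothesis.

\begin{proposition}\label{prop:support}
Suppose $J$ has the $\nu$-covering property, where $\omega\le\nu<\kappa$. Let $X\subset[\kappa]^n$ be positive and let $|E_a|<\nu$ for $a\in X$. There are a positive $Z\subset X$ and a map $s:\bigcup_{a\in Z}E_a\to[\kappa]^{\le n}$, all of whose fibers have size $<\nu$, such that $s(x)\subset a$ whenever $a\in Z$ and $x\in E_a$.
\end{proposition}

\begin{proof}
We induct on $n$. For $n=0$, let $s$ be constantly $\emptyset$. Let $n>0$. As $\bigcup_aE_a$ has size at most $\kappa$, we may assume it is a subset of $\kappa$. Take $Y$, $F_u$ and $\delta$ from Lemma \ref{lem:prune}. By $\kappa$-completeness we may pass to a smaller $J$-tree and assume that for one cardinal $\mu<\nu$, all nodes satisfy $|F_u|\le\mu$.

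For each $x\in\bigcup_{a\in Y}E_a\setminus F_\emptyset$, choose $w(x)\in[\delta(x)]^{<n}$ such that $w(x)\cat\delta(x)$ is a node of $Y$ and
\[
x\in F_{w(x)\cat\delta(x)}.
\]
If $u\cat\beta\in Y$ and $x\in E_{u\cat\beta}\setminus F_\emptyset$, then $\delta(x)\le\beta$, so $w(x)\subset\beta$. By covering, for each $u\in Y\res(n-1)$ there are $H_u\in[\kappa]^{<\nu}$ and a positive $A_u\subset(Y)_u$ such that
\[
w(x)\subset H_u\quad\text{whenever }\beta\in A_u\text{ and }x\in E_{u\cat\beta}\setminus F_\emptyset.
\]
Apply the induction hypothesis to the sets $[H_u]^{<n}$ to obtain a positive $Z'\subset Y\res(n-1)$ and a map $s'$. Let $Z=\{u\cat\beta:u\in Z',\ \beta\in A_u\}$. For $x\in\bigcup_{a\in Z}E_a$, put
\[
s(x)=\begin{cases}\emptyset&\text{if }x\in F_\emptyset,\\ s'(w(x))\cup\{\delta(x)\}&\text{otherwise.}\end{cases}
\]
If $a=u\cat\beta\in Z$ and $x\in E_a\setminus F_\emptyset$, then $s'(w(x))\subset u$ and $\delta(x)\in a$, so $s(x)\subset a$.

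The fiber over $\emptyset$ is contained in $F_\emptyset$. If $s(x)=c\ne\emptyset$, then $\delta(x)\in c$ and $s'(w(x))\subset c$. This leaves fewer than $\nu$ possibilities for the node $w(x)\cat\delta(x)$, and each leaves at most $\mu$ possibilities for $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delta}]
For (1)$\Rightarrow$(4), apply Proposition \ref{prop:support} and let $W(c)=\{x:s(x)\subset c\}$. The implications (4)$\Rightarrow$(3)$\Rightarrow$(2) are clear.

Assume (2), and let $E_\alpha\in[\alpha]^{<\nu}$ for $\alpha$ in a positive set $A$. Apply (2) to $\langle E_{a_0}:a\in[A]^n\rangle$, obtaining $W$ and a $J$-tree $Y$. Distinct $\alpha,\beta\in Y\res1$ are the first coordinates of disjoint members of $Y$, so $E_\alpha\cap E_\beta\subset W(\emptyset)$. Thus the partial map $\alpha\mapsto\min(E_\alpha\setminus W(\emptyset))$ on $Y\res1$ is regressive and injective. Its domain is therefore null, which proves (1).

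Case (a) was noted above. In case (b), $J$ is $\gamma$-saturated for some regular $\gamma\le\nu$, because the saturation of a Boolean algebra is finite or regular \cite{ET}. Given sets $E_\alpha\in[\alpha]^{<\nu}$, shrink $A$ so that $E_\alpha=\{e_i(\alpha):i<\mu\}$ for a fixed $\mu<\nu$. Let $W_i$ be the set of values that $e_i$ takes on a positive set. Then $|W_i|<\gamma$, and $e_i(\alpha)\in W_i$ for almost all $\alpha\in A$ by normality. The set $\bigcup_{i<\mu}W_i$ has size $<\gamma$ or $\le\mu$, and it covers almost all $E_\alpha$. In case (c), press down $\sup E_\alpha$ and use $\kappa$-completeness.
\end{proof}

\section{Applications to iterations and measure algebras}\label{sec:linked}

From now on $J$ is an arbitrary normal ideal.

\begin{lemma}\label{lem:uniform}
Let $X\subset[\kappa]^n$ be positive and $E_a\in[\lambda]^{<\omega}$ for $a\in X$. There are a positive $Y\subset X$, a finite set $T=\{(I,k):I\subset n,\ k<h_I\}$ and injections $e_a:T\to\lambda$ with $E_a\subset\mathrm{ran}(e_a)$ for $a\in Y$, such that for aligned $a,b\in Y$,
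\[
e_a(I,k)=e_b(I',k')\iff(I,k)=(I',k')\text{ and }a\res I=b\res I.
\]
\end{lemma}

\begin{proof}
Take $s$ from Proposition \ref{prop:support} with $\nu=\omega$. On a positive set $Y$, the sizes $h_I$ of the fibers $s^{-1}\{a\res I\}$ do not depend on $a$. Let $e_a(I,k)$ be the $k$-th element of $s^{-1}\{a\res I\}$. Distinct fibers are disjoint, and for aligned $a,b$ the equality $a\res I=b\res I'$ implies $I=I'$.
\end{proof}

The proof for measure algebras in \cite{TZ} applies the $\Delta$-system lemma to countable supports. That is not available for general $J$, so we approximate by clopen sets. The error is controlled by the convexity argument that counts complete $n$-partite hypergraphs \cite{Er}.

\begin{proof}[Proof of Theorem \ref{thm:linked}]
Let $m\ge1$ and let $\langle p_a:a\in X\rangle$ be given.

For an iteration we argue as in \cite[Theorem 4.2]{TZ}. After extending $p_a$, there is $f_a:\mathrm{supp}(p_a)\to\omega$ such that $p_a\res\beta$ forces $p_a(\beta)$ into the $f_a(\beta)$-th $m$-linked piece of the $\beta$-th iterand. Apply Lemma \ref{lem:uniform} to the supports, and shrink $Y$ so that the partial function $f_a\circ e_a$ does not depend on $a$. For aligned $a,b\in Y$, the functions $f_a$ and $f_b$ then agree on their common domain. A lower bound for $m$ conditions with pairwise aligned indices can now be built by recursion along the union of their supports.

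By Maharam's theorem \cite{Ma}, a measure algebra embeds in the algebra of the product measure $\mu$ on some $2^\lambda$, so we work there. Shrink $X$ so that $\mu(p_a)\ge2\varepsilon$ for a fixed $\varepsilon>0$. Choose clopen sets $U_a$ with
\[
\mu(p_a\mathbin{\triangle}U_a)<\varepsilon^{m^n}/m.
\]
Then $\mu(U_a)\ge\varepsilon$. Apply Lemma \ref{lem:uniform} to finite supports of the $U_a$. After shrinking $Y$, there is one $L\subset2^T=\prod_{I\subset n}2^{h_I}$ with $U_a=\{x\in2^\lambda:x\circ e_a\in L\}$ for all $a\in Y$.

Take independent random variables $\xi_{I,y}$, for $I\subset n$ and $y\in m^I$, with $\xi_{I,y}$ uniform in $2^{h_I}$. For $z\in m^n$, let $A_z$ be the event $\langle\xi_{I,z\res I}:I\subset n\rangle\in L$. Let $t_k$ be the probability that $A_z$ holds for all $z\in m^k\times\{0\}^{n-k}$, so $t_0\ge\varepsilon$. For $k<n$, condition on all $\xi_{I,y}$ with $k\notin I$. The $m$ events
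\[
\bigcap\{A_z:z\in m^k\times\{l\}\times\{0\}^{n-k-1}\}\qquad(l<m)
\]
are then independent and equally likely. Jensen's inequality gives $t_{k+1}\ge t_k^m$. Hence $t_n\ge\varepsilon^{m^n}$.

Let $a^0,\dots,a^{m-1}\in Y$ be pairwise aligned, with repetitions allowed. Choose $z^l\in m^n$ such that $z^l_i=z^{l'}_i$ iff $a^l_i=a^{l'}_i$. By Lemma \ref{lem:uniform}, the events $U_{a^l}$ have the same joint distribution as the events $A_{z^l}$. Therefore
\[
\mu\Big(\bigcap_{l<m}p_{a^l}\Big)\ge t_n-\sum_{l<m}\mu(p_{a^l}\mathbin{\triangle}U_{a^l})>0.\qedhere
\]
\end{proof}

\section{A graded strengthening of the $\sigma$-finite chain condition}\label{sec:graded}

A \emph{submeasure} on a Boolean algebra is a monotone subadditive real function $\varphi$ with $\varphi(0)=0$. It is \emph{strictly positive} if it vanishes only at $0$, and \emph{exhaustive} if it tends to $0$ along every disjoint sequence. The continuous strictly positive submeasure of a Maharam algebra is exhaustive. As usual, we regard a Boolean algebra as the poset of its nonzero elements.

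\begin{proposition}\label{prop:examples}
The graded $w$-chain condition holds for $\sigma$-$w$-finite-c.c.\ posets and for Boolean algebras with a strictly positive exhaustive submeasure. It implies the $\sigma$-finite chain condition.
\end{proposition}

\begin{proof}
In the first case, let $p\parallel_kq$ mean that $p$ and $q$ are compatible members of $P_k$. To verify Definition \ref{def:graded}(3), use the terms with $i\ge k$.

In the second case, let $p\parallel_kq$ mean $\varphi(p\wedge q)\ge2^{-k}$. If $\langle p_i,q_i:i\in\omega\rangle$ violated (3), the elements
\[
(p_j\wedge q_j)\setminus\bigvee_{k+2\le i<j}p_i\qquad(j\ge k+2)
\]
would be pairwise disjoint, each of submeasure at least $2^{-k}-\sum_{i\ge k+2}2^{-i}=2^{-k-1}$.

Finally, (3) with $p_i=q_i$ shows that $\{p:p\parallel_kp\}$ contains no infinite antichain.
\end{proof}

We will look for roots of a family of conditions by shrinking its index set repeatedly. To see that the process stops, we need a point that lies in the projections of all the successive index sets. A decreasing sequence of positive sets need not have such a point. The next subsection provides one.

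\subsection{Projections of $J^n$}
Fix a set $\Omega$ and a map $g:\Omega\to\kappa$. Call $A\subset\Omega$ \emph{bounded} if $g[A]$ is bounded in $\kappa$, and call two sets \emph{almost disjoint} if their intersection is bounded. A proper ideal $K$ on $\Omega$ is \emph{$g$-normal} if it contains the bounded sets and is closed under the diagonal unions
\[
\nabla_{\xi<\kappa}A_\xi=\{v:v\in A_\xi\text{ for some }\xi<g(v)\}.
\]
It is \emph{narrow} if there are no $\kappa^+$ pairwise almost disjoint $K$-positive sets.

A diagonal union of at most $\kappa$ sets, in any enumeration, contains each of them modulo a bounded set. Also, at most $\kappa$ pairwise almost disjoint sets can be made disjoint by removing a bounded part of each: list them in order type at most $\kappa$ and subtract predecessors.

The next lemma is the classical disjoint refinement argument \cite{BHM,Ta}. We include it in the form we need.

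\begin{lemma}\label{lem:refine}
Let $K_u$ $(u\in U)$ be $g$-normal ideals, none of them narrow, with $|U|\le\kappa$. Then there are pairwise disjoint sets $A_u\notin K_u$.
\end{lemma}

\begin{proof}
It suffices to make them almost disjoint. We choose them recursively, keeping every chosen set in all the ideals not yet treated. Suppose the indices in $U_0\ne U$ have been treated. Pick $u^*\in U\setminus U_0$ and an almost disjoint family $\mathcal A$ of $\kappa^+$ many $K_{u^*}$-positive sets. A diagonal union of the sets already chosen belongs to $K_{u^*}$, so we may subtract it from each member of $\mathcal A$.

Let $U_1$ be the set of $u\in U\setminus U_0$ for which $\kappa^+$ members of $\mathcal A$ are $K_u$-positive. Then $u^*\in U_1$. Discard the at most $\kappa$ members of $\mathcal A$ that are $K_u$-positive for some $u\notin U_0\cup U_1$. From the rest, choose distinct $A_u\notin K_u$ for $u\in U_1$. The requirements now hold for $U_0\cup U_1$, and they persist at limit stages.
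\end{proof}

Let $X\subset[\kappa]^n$ and $\pi:X\to\Omega$. For positive $Z\subset X$, put
\[
K(Z)=\{A\subset\Omega:Z\cap\pi^{-1}[A]\in J^n\}.
\]
This is a proper $\kappa$-complete ideal containing $\Omega\setminus\pi[Z]$. A family of positive subsets of $Z$ is \emph{dense open below $Z$} if it is closed under taking positive subsets and every positive subset of $Z$ contains one of its members.

\begin{lemma}\label{lem:glue}
Let $n\ge1$, let $X\subset[\kappa]^n$ be positive and let $\pi:X\to\Omega$. Suppose there is no positive subset of $X$ on which $w_0$ is a function of $\pi(w)$. Then there is a positive $X^*\subset X$ with the following property. If $Z\subset X^*$ is positive and $\mathcal D$ is dense open below $Z$, then some subfamily of $\mathcal D$ has pairwise disjoint $\pi$-images and has a positive union $Z'$ with $K(Z')=K(Z)$.
\end{lemma}

\begin{proof}
If $\pi$ is constant on a positive set, let this set be $X^*$. Any single member of $\mathcal D$ then works.

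Otherwise, as $\pi$ takes at most $\kappa$ values, Corollary \ref{cor:press} shows that some coordinate $w_j$ is a function of $\pi(w)$ on a positive set. Take $j$ least. By hypothesis, $j>0$. Shrink $X$ to a $J$-tree on which $w_j=g(\pi(w))$ for some $g:\Omega\to\kappa$.

\begin{claim}
$K(Z)$ is $g$-normal for every positive $Z\subset X$.
\end{claim}

\begin{proof}[Proof of the Claim]
Bounded sets have null preimages. Suppose $A_\xi\in K(Z)$ for $\xi<\kappa$, but $A=\nabla_\xi A_\xi\notin K(Z)$. For $v\in A$, choose $\xi(v)<g(v)$ with $v\in A_{\xi(v)}$. The function $h=\xi\circ\pi$ on $Z\cap\pi^{-1}[A]$ is not constant on any positive set. By Corollary \ref{cor:press}, on some positive set a coordinate $w_i$ is a function of $\pi(w)$ and satisfies $w_i\le h(w)<w_j$. This contradicts the minimality of $j$.
\end{proof}

\begin{claim}
There is a positive $X^*\subset X$ such that $K(X^*)$ is narrow.
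\end{claim}

\begin{proof}[Proof of the Claim]
For $u\in X\res j$, let $K_u$ consist of those $A\subset\Omega$ for which $\{t\in(X)_u:\pi(u\cat t)\in A\}$ is null. Since $g(\pi(u\cat t))=t_0$, Fact \ref{fact}(4) shows that $K_u$ is $g$-normal. Let $U$ be the set of $u$ for which $K_u$ is not narrow, and take sets $A_u$ from Lemma \ref{lem:refine}. On
\[
\{u\cat t\in X:u\in U,\ \pi(u\cat t)\in A_u\},
\]
the value of $\pi$ determines $u$, and hence the first coordinate. So this set is null, and therefore $U$ is null.

Let $X^*=\{w\in X:w\res j\notin U\}$. Every $K(X^*)$-positive set is positive for one of the at most $\kappa$ narrow ideals $K_u$. Hence $K(X^*)$ is narrow.
\end{proof}

Now fix $Z$ and $\mathcal D$. The ideal $K=K(Z)$ extends $K(X^*)$, so it is narrow. Call $S\in\mathcal D$ \emph{full} if every subset of $\pi[S]$ that belongs to $K(S)$ belongs to $K$.

Every $S\in\mathcal D$ contains a full set, by the usual argument for normal extensions of a saturated ideal \cite{BTW}. Indeed, take a maximal almost disjoint family in $K(S)\setminus K$. It has size at most $\kappa$, so it has a diagonal union $N\in K(S)$. Then $S\setminus\pi^{-1}[N]$ differs from $S$ by a null set, and it is full by maximality.

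Let $\{S_\xi:\xi<\theta\}$ be a maximal family of full sets with pairwise almost disjoint images. These images are $K$-positive, so we may take $\theta\le\kappa$. Let $D$ be their diagonal union. Then $\Omega\setminus D\in K$, since otherwise $Z\setminus\pi^{-1}[D]$ would contain a full set that could be added to the family. Suppose $A\in K(S_\xi)$ for all $\xi$. By fullness, each $A\cap\pi[S_\xi]$ is in $K$. By normality $A\cap D\in K$, and so $A\in K$. Thus $\bigcap_\xi K(S_\xi)=K$.

Finally, make the images disjoint by removing a bounded part of each. This removes a null set from each $S_\xi$. The union $Z'$ of the resulting sets satisfies $K\subset K(Z')\subset\bigcap_\xi K(S_\xi)=K$.
\end{proof}

\subsection{An abstract $\Delta$-system lemma}
Fix $P$ and relations $\parallel_k$ as in Definition \ref{def:graded}. For $A,B\subset P$, write $A\parallel_kB$ if $p\parallel_kq$ for some $p\in A$ and $q\in B$. The next lemma is modeled on \cite[Lemma 5.19]{TZ}. Here the root $R$ may depend on a parameter $\pi(w)$, and the grade may increase.

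\begin{lemma}\label{lem:root}
Let $X\subset[\kappa]^n$ be positive, $\pi:X\to\Omega$, $p_w\in P$ for $w\in X$, and $k\in\omega$. There are a positive $Z\subset X$, $l\in\omega$ and $R:\Omega\to\Pow(P)$ such that
\begin{enumerate}
\item[(a)] $p_w\in R(\pi(w))$ for all $w\in Z$;
\item[(b)] for every $r:\Omega\to\Pow(P)$, almost all $w\in Z$ satisfy
\[
r(\pi(w))\parallel_kR(\pi(w))\implies r(\pi(w))\parallel_l\{p_w\}.
\]
\end{enumerate}
\end{lemma}

Both properties persist when $Z$ shrinks or $l$ increases.

\begin{proof}
We induct on $n$. For $n=0$, let $l=k$ and let $R$ be constantly $\{p_\emptyset\}$. Let $n>0$.

Suppose first that $w_0=g(\pi(w))$ on a $J$-tree $X'\subset X$. For each $\alpha\in X'\res1$, apply the induction hypothesis to $(X')_\alpha$, the map $t\mapsto\pi(\alpha\cat t)$ and the conditions $p_{\alpha\cat t}$. This gives $Z_\alpha$, $l_\alpha$ and $R_\alpha$. Let $l_\alpha=l$ on a positive set $A$. Put $Z=\{\alpha\cat t:\alpha\in A,\ t\in Z_\alpha\}$, and let $R(v)=R_{g(v)}(v)$ whenever $g(v)\in A$. Then (a) and (b) hold in each section, and hence in $Z$.

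Otherwise, take $X^*$ from Lemma \ref{lem:glue} and suppose the conclusion fails. We construct positive sets $Z_0\supset Z_1\supset\cdots$ and functions $R_i,r_i$ such that $K(Z_i)=K(Z_0)$ and $Z_i,R_i$ satisfy (a). Start with $Z_0=X^*$ and $R_0$ constantly $P$.

Given $Z_i$ and $R_i$, let $\mathcal D$ consist of the positive $S\subset Z_i$ for which some $r$ satisfies
\begin{equation}\label{eq:bad}
r(\pi(w))\parallel_kR_i(\pi(w))\quad\text{and}\quad r(\pi(w))\nparallel_i\{p_w\}
\end{equation}
for all $w\in S$. For every positive $S\subset Z_i$, the triple $S,i,R_i$ must violate (b). So $\mathcal D$ is dense open below $Z_i$. Let $Z_{i+1}$ be the union of the subfamily given by Lemma \ref{lem:glue}. As the images are disjoint, the witnessing functions combine into one function $r_i$ that satisfies \eqref{eq:bad} on all of $Z_{i+1}$. Put
\[
R_{i+1}(v)=\{q\in R_i(v):r_i(v)\nparallel_i\{q\}\}.
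\]
Then (a) holds for $Z_{i+1},R_{i+1}$.

Each $\Omega\setminus\pi[Z_i]$ belongs to the proper $\sigma$-complete ideal $K(Z_0)$. So there is $v\in\bigcap_i\pi[Z_i]$. By \eqref{eq:bad}, choose $x_i\in r_i(v)$ and $y_i\in R_i(v)$ with $x_i\parallel_ky_i$. For $i<j$ we have $y_j\in R_{i+1}(v)$, so $x_i\nparallel_iy_j$. This contradicts Definition \ref{def:graded}(3).
\end{proof}

\subsection{$J^n$-Knasterness}

\begin{proof}[Proof of Theorem \ref{thm:knaster}]
By Proposition \ref{prop:examples}, only the first assertion remains. Let $\langle p_a:a\in X\rangle$ be given. Fix $I\subsetneq n$ and put $N=n\setminus I$. As there are finitely many $I$, it suffices to find a positive $Y\subset X$ such that $p_a$ and $p_b$ are compatible for all aligned $a,b\in Y$ with $\{i:a_i=b_i\}=I$.

Start with a positive $Y\subset X$ and $k_0$ such that $p_a\parallel_{k_0}p_a$ for all $a\in Y$. For $s=0,\dots,2n-1$ in turn, and for each $i\in N$, do the following. Shrink $Y$ to a $J$-tree. For each $u\in Y\res i$, apply Lemma \ref{lem:root} with $k=k_s$ to $(Y)_u$, the map $t\mapsto(u\cat t)\res I$ into $\Omega=[\kappa]^{|I|}$, and the conditions $p_{u\cat t}$. This gives $Z_u$, $l_u$ and a root $R^s_u$. Keep a positive set of $u$ on which $l_u$ is constant, and replace $(Y)_u$ by $Z_u$. When all $i\in N$ have been treated, let $k_{s+1}$ be the largest of these constants.

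At the end, the following hold for $s<2n$, $i\in N$ and $u\in Y\res i$, where we write $a=u\cat t$ and $c=a\res I$:
\begin{enumerate}
\item[(A)] $p_a\in R^s_u(c)$ for all $t\in(Y)_u$;
\item[(B)] for every $r:\Omega\to\Pow(P)$, almost all $t\in(Y)_u$ satisfy
\[
r(c)\parallel_{k_s}R^s_u(c)\implies r(c)\parallel_{k_{s+1}}\{p_a\}.
\]
\end{enumerate}
Also put $R^{2n}_b(c)=\{p_b\}$ for $b\in Y$.

For $s'\le2n$, $j\le n$ and $d\in[\kappa]^{<\omega}$, define $r_{s',j,d}:\Omega\to\Pow(P)$ as follows. If some $b\in Y$ has $b\res I=c$ and $b\res(N\cap j)=d$, and $R^{s'}_{b\res j}$ is defined, let
\[
r_{s',j,d}(c)=R^{s'}_{b\res j}(c).
\]
Otherwise let the value be $\emptyset$. This is unambiguous because $c$ and $d$ determine $b\res j$. Apply Fact \ref{fact}(4) in each $(Y)_u$. After removing a null set from $Y$, the implication in (B) holds for every $a\in Y$ and every $r=r_{s',j,d}$ with $d\subset a_i$.

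Let $a,b\in Y$ be aligned, with $a\cap b=c=a\res I$. List $(a\cup b)\setminus c$ as $\xi_0<\dots<\xi_{M-1}$, so $M\le2n$. For $e\in\{a,b\}$ and $s\le M$, define $Q_s(e)$ as follows. If $e$ meets $\{\xi_s,\dots,\xi_{M-1}\}$, let $\xi_{s'}=e_j$ be the least common element and put $Q_s(e)=R^{s'}_{e\res j}(c)$. Otherwise put $Q_s(e)=\{p_e\}$. In both cases $p_e\in Q_s(e)$. We show by induction that
\[
Q_s(a)\parallel_{k_s}Q_s(b)\qquad(s\le M).
\]

For $s=0$, the index $j$ is $\min N$ for both tuples, and $a\res j=b\res j$. By (A), both sets contain $p_a$, and $p_a\parallel_{k_0}p_a$.

Suppose the statement holds for $s<M$. By symmetry assume $\xi_s=a_i$. Then $Q_s(a)=R^s_{a\res i}(c)$. Moreover, $Q_s(b)=Q_{s+1}(b)$ has the form $r_{s',j,d}(c)$ with $d=(b\setminus c)\cap a_i$. So (B) gives $Q_{s+1}(b)\parallel_{k_{s+1}}\{p_a\}$. As $p_a\in Q_{s+1}(a)$, the statement holds for $s+1$.

For $s=M$ we obtain $p_a\parallel_{k_M}p_b$, so $p_a$ and $p_b$ are compatible.
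\end{proof}

\section{The $\sigma$-finite chain condition is not enough}\label{sec:counter}

\subsection{Two posets}
We use Todorcevic's method of forcing with finite independent sets in a graph defined from an unbounded chain of functions \cite{cell}. Our graphs live on tuples, and their edges follow a fixed order pattern. For pairs and triples of ordinals, write $a\prec b$ if
\[
b_0<a_0<a_1<b_1\quad(n=2),\qquad a_0<a_1<b_0<a_2<b_1<b_2\quad(n=3).
\]
Let $G_n$ be the graph joining $a$ and $b$ when $a\prec b$ or $b\prec a$. The graph $G_2$ has no infinite clique, since in a clique the second coordinates decrease as the first increase. The graph $G_3$ is Specker's graph. It has no triangle, since $\prec$ increases first coordinates and $a\prec b\prec c$ implies $a_2<c_0$.

A \emph{chain} is a sequence $\vec f=\langle f_\alpha:\alpha<\theta\rangle$ of strictly increasing members of $\omega^\omega$ such that for $\alpha<\beta$, $f_\alpha(k)<f_\beta(k)$ for all large $k$. Fix a chain and $n\in\{2,3\}$. For distinct $a,b\in[\theta]^n$, let $\Delta(a,b)$ be the least $k$ such that $f_{a_i}(k)\ne f_{b_i}(k)$ for some $i$, and let
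\[
\rho(a,b)=\max\{f_\xi(\Delta(a,b)):\xi\in a\cup b\}.
\]
Let $\Gamma_n$ consist of the edges $\{a,b\}$ of $G_n$ such that
\[
f_\xi(k)<f_\eta(k)\quad\text{for all }\xi<\eta\text{ in }a\cup b\text{ and all }k\ge\rho(a,b).
\]
Let $\mathbb Q_n(\vec f)$ be the poset of finite $\Gamma_n$-independent subsets of $[\theta]^n$, ordered by reverse inclusion. Fix an enumeration $\langle q(i):i<|q|\rangle$ of each condition.

\begin{lemma}\label{lem:label}
The conditions of $\mathbb Q_n(\vec f)$ can be given countably many labels, each determining $|q|$, with the following property. Finitely many conditions with the same label have a common lower bound provided that, for each $i$, their $i$-th entries form a $G_n$-independent set.
\end{lemma}

\begin{proof}
Write $[a]_N=\langle f_{a_i}\res N:i<n\rangle$. Suppose $a\ne b$ are not $\Gamma_n$-adjacent. We claim that for all large $N$, no $a',b'$ with $[a']_N=[a]_N$ and $[b']_N=[b]_N$ are $\Gamma_n$-adjacent.

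If not, there are such adjacent pairs for arbitrarily large $N$, all with the same orientation, say $a'\prec b'$. For $N>\Delta(a,b)$ we have $\rho(a',b')=\rho(a,b)$. Hence, for each $k\ge\rho(a,b)$, the $2n$ numbers $f_{a_i}(k),f_{b_i}(k)$ are strictly ordered in the pattern defining $\prec$. As $\vec f$ is a chain, the ordinals $a_i,b_i$ are ordered in the same way. So $a$ and $b$ are $\Gamma_n$-adjacent, a contradiction.

Given $q$, choose $N$ that works for all pairs from $q$, and label $q$ by $N$ and $\langle[q(i)]_N:i<|q|\rangle$. If $q,q'$ have the same label and $i\ne i'$, then $q(i)$ and $q'(i')$ are not $\Gamma_n$-adjacent. So the union of conditions as in the statement is independent.
\end{proof}

\begin{lemma}\label{lem:edge}
Suppose $\vec f$ has length $\kappa$ and is unbounded under eventual domination. For any normal ideal $J$ on $\kappa$, every positive $Y\subset[\kappa]^n$ contains an edge of $\Gamma_n$.
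\end{lemma}

\begin{proof}
We first recall a standard property of unbounded chains.

\begin{claim}
For every cofinal $B\subset\kappa$ there is $t\in\omega^{<\omega}$ such that for all $\xi<\kappa$ and $M\in\omega$, some $\beta\in B$ above $\xi$ satisfies $t\subset f_\beta$ and $f_\beta(k)>\max\{M,f_\xi(k)\}$ for all $k\ge|t|$.
\end{claim}

\begin{proof}[Proof of the Claim]
Fix $\xi$. There are $N$ and a cofinal $B'\subset B\setminus(\xi+1)$ with $f_\beta(k)>f_\xi(k)$ for all $\beta\in B'$ and $k\ge N$. The family $\{f_\beta:\beta\in B'\}$ is unbounded, so there is a least $l$ at which it takes infinitely many values. It has finitely many restrictions to $l$. Hence for one of them, $t_\xi$, the set $\{f_\beta(l):\beta\in B',\ t_\xi\subset f_\beta\}$ is infinite. Choosing $f_\beta(l)>\max\{M,f_\xi(N)\}$ and using monotonicity, we see that $t_\xi$ works for $\xi$ and every $M$.

One $t$ equals $t_\xi$ for cofinally many $\xi$. It then works for every $\xi$, as finitely many exceptional values can be absorbed into $M$.
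\end{proof}

Assume $Y$ is a $J$-tree. For $u\in Y\res(n-1)$, apply the claim to $(Y)_u$ to get $t_u$. Let $U\subset Y\res(n-1)$ be a $J$-tree on which $t_u=t$ and $\langle f_{u_i}\res|t|:i<n-1\rangle$ are constant. Choosing coordinates in increasing order, find $a\in Y$ and $u\in U$ such that $a\res(n-1)\in U$, $t\subset f_{a_{n-1}}$, and $a\prec u\cat\beta$ for all $\beta$ above $\xi=\max(a\cup u)$.

Take $M\ge f_{a_{n-1}}(|t|)$ so large that $f_\zeta(k)<f_\eta(k)$ for all $\zeta<\eta$ in $a\cup u$ and $k\ge M$. Let $\beta\in(Y)_u$ be given by the claim for $\xi$ and $M$, and put $b=u\cat\beta$. Then $\Delta(a,b)=|t|$, so $\rho(a,b)\ge f_\beta(|t|)\ge\max\{M,|t|\}$. It follows that $\{a,b\}\in\Gamma_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(1)]
Let $\vec f$ be an unbounded chain of length $\mathfrak b$. Given an antichain in $\mathbb Q_n(\vec f)$ with a constant label, use Lemma \ref{lem:label} to color each pair $\{q,q'\}$ by an $i$ such that $q(i)$ and $q'(i)$ are $G_n$-adjacent. By the infinite and finite Ramsey theorems, $\mathbb Q_2(\vec f)$ is $\sigma$-finite-c.c.\ and $\mathbb Q_3(\vec f)$ is $\sigma$-bounded-c.c.

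Adjacent tuples are disjoint, hence aligned. So by Lemma \ref{lem:edge}, the conditions $p_a=\{a\}$ show that $\mathbb Q_n(\vec f)$ is not $J^n$-Knaster.
\end{proof}

\subsection{The quotient algebra}
Call a poset \emph{tame} if each condition can be assigned a label in $\omega$ and a finite sequence of pairs of ordinals, of length determined by the label, so that the conclusion of Lemma \ref{lem:label} holds with $n=2$. The product of $\mathbb Q_2(\vec f)$ with a $\sigma$-centered poset is tame.

\begin{lemma}\label{lem:iterate}
A finite support iteration of tame posets has a dense subset $\bigcup_{l\in\omega}D_l$ such that every infinite sequence in any one $D_l$ has an infinite centered subsequence.
\end{lemma}

\begin{proof}
By the usual induction on the length, there is a dense set of conditions $p$ such that, for each $\beta\in\mathrm{supp}(p)$, $p\res\beta$ decides the label and the sequence of pairs assigned to $p(\beta)$. Partition this set according to the sequence of labels along the support.

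Take an infinite sequence from one piece. The supports have a fixed finite size, so we may thin it out until they form a $\Delta$-system whose root occupies the same positions in each. Since $G_2$ has no infinite clique, finitely many applications of Ramsey's theorem ensure that at each root coordinate, the corresponding pairs form $G_2$-independent sets. A lower bound for finitely many of the remaining conditions is built by recursion along their supports, using tameness at the root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(2)]
Let $P\subset V_\kappa$ be the finite support iteration of length $\kappa$ whose $\alpha$-th iterand is
\[
\mathbb H\times\mathbb Q_2(\langle f_\xi:\xi<\alpha\rangle).
\]
Here $\mathbb H$ is Hechler forcing for adding a strictly increasing dominating function, and $f_\xi$ is the function it adds at stage $\xi$. By Lemma \ref{lem:iterate}, $P$ is c.c.c. Let $G\subset P$ be generic. Every real appears at a stage below $\kappa$, so $\vec f=\langle f_\xi:\xi<\kappa\rangle$ is an unbounded chain in $V[G]$.

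Let $j:V\to M$ be the ultrapower by a normal measure on $\kappa$, and let $R=j(P)/G$. In $M[G]$, $R$ is a finite support iteration of tame posets whose first iterand is $\mathbb H\times\mathbb Q_2(\vec f)$. Take sets $D_l\subset R$ as in Lemma \ref{lem:iterate}. They keep their property in $V[G]$, because $M[G]$ is closed under $\omega$-sequences there.

The ideal is obtained in the standard way, as in \cite[Corollary 4.13]{TZ}. If $H\subset R$ is generic over $V[G]$, then $j$ lifts to $j^+:V[G]\to M[G][H]$. In $V[G]$, let $e(A)$ be the Boolean value of ``$\kappa\in j^+(A)$'', for $A\subset\kappa$. This is a homomorphism into the completion of $R$, and its kernel $J$ is a normal ideal. Each $r\in R$ is $j(g)(\kappa)$ for some $g:\kappa\to P$ in $V$, and then $e(\{\alpha:g(\alpha)\in G\})=r$. So $e$ identifies $\Pow(\kappa)/J$ with a Boolean algebra in which $R$ is dense.

The upward closures of the sets $D_l$ now witness the $\sigma$-finite-$m$-chain condition for all $m$. For $a\in[\kappa]^2$, let $p_a\in R$ be the condition whose only non-trivial entry is $\{a\}\in\mathbb Q_2(\vec f)$ in the first iterand. By Lemma \ref{lem:edge} in $V[G]$, every positive subset of $[\kappa]^2$ contains disjoint $a,b$ with $p_a$ and $p_b$ incompatible. Hence $\Pow(\kappa)/J$ is not $J^2$-Knaster.
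\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For Maharam algebras we have proved only the Knaster property. The argument for larger $m$ in Section \ref{sec:linked} uses independence and Jensen's inequality, and we have no substitute for these in the case of a submeasure.

\begin{question}
Is every Maharam algebra $J^n$-$m$-linked for every normal ideal $J$ and all $n,m$?
\end{question}

The examples in Section \ref{sec:counter} rely on an unbounded chain of length $\kappa$. They do not exclude a positive result for particular ideals.

\begin{question}
For which normal ideals $J$ is every $\sigma$-finite-c.c.\ poset $J^n$-Knaster for all $n$? Is it enough that $\Pow(\kappa)/J$ be a measure algebra?
\end{question}

\end{document}
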